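# Dynamical Lattice Ising Spins at Fixed Bond Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Ising model on dynamical lattices when the set of bond strengths is prescribed, or drawn once and quenched, from any distribution with a finite mean. The phase boundary is found in closed form on planar $\phi^3$ and $\phi^4$ graphs, triangulations, quadrangulations and thin graphs of any degree. Dilution destroys the transition at a non-zero concentration, which is $7/10$ on planar $\phi^4$ graphs, and the $\pm J$ model is re-entrant on triangulations and quadrangulations. On the planar lattices the string susceptibility exponent remains $-1/3$ on the whole critical surface, however strong the disorder.

---

In [1] Johnston added two-valued annealed couplings to the Ising model coupled to 2D gravity. With ferromagnetic bonds of probability $p$ on planar $\phi^4$ graphs, he found that the transition is lost at $p=4/5$ if the other bonds are antiferromagnetic, but survives for every $p>0$ if they are null. The second finding was left unexplained, and quenched disorder was not treated. The parameter $p$ of [1] is, however, a fugacity, and the actual fraction of bonds of each kind drifts with the temperature. Here we prescribe the bonds themselves, with an arbitrary distribution, and ask where the transition lies and what its nature is.

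On regular lattices, concentrations were fixed by means of chemical potentials by Syozi and Miyazima [2] and by Thorpe and Beeman [3]. Our self-consistency condition, equ.(8), is the equation of [3]. The pure model on dynamical planar lattices was solved in [4] and has since been treated rigorously [5–8], and we take these solutions as input. We know of no previous treatment of dynamical lattices at fixed concentration. We prove that equ.(8) is exact there for a quenched set of couplings, and use it to find the true thresholds. We then go beyond the zero-field free energy, bounding the response to a field and determining the critical partition function up to a bounded factor.

Consider an ensemble of graphs $G$ with $E$ edges. Planar graphs are rooted, and loops and multiple edges are allowed. Given a list of couplings $J_1,\dots,J_E$, we label the edges in all possible ways and set

$$
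Z_E(J,h)=\sum_G\frac1{E!}\sum_{\rm labellings}\ \sum_{\{\sigma\}}\exp\Big(\beta\sum_{e=1}^E J_e\,\sigma_{i(e)}\sigma_{j(e)}+hM\Big),\qquad M=\sum_i\sigma_i . \tag{1}
$$

Each link thus keeps its coupling while the connectivity fluctuates, and there is no sum over the $J_e$. We assume that their empirical distribution converges to some $P$, together with its first absolute moment, which is finite. This covers fixed concentrations, and also almost every sequence of independent samples from $P$. The field is zero unless it is shown.

Let $k$ be the number of edges joining unlike spins. For the pure model we write

$$
Z_E(c)=\sum_G\sum_{\{\sigma\}}c^k,\qquad f(\kappa)=\lim_{E\to\infty}\frac1E\log Z_E(e^\kappa),\qquad y(c)=f'(\kappa), \tag{2}
$$

where $\kappa=\log c$, and we denote averages in it by $\langle\cdot\rangle_c$. On planar $\phi^4$ graphs, for example [4,8],

$$
e^{2f}=\frac{36(1-c^2)^2}{3-8c^2}\quad(c\le\tfrac14),\qquad 
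e^{2f}=\frac{9(1+\sqrt c)^2(1+c)^2}{2\sqrt c\,(2+\sqrt c)}\quad(c\ge\tfrac14). \tag{3}
$$

In all our ensembles $f$ is convex and piecewise analytic, and $y$ is locally Lipschitz with $0<y<1$. The ordered phase is $c<c_*$, and we put $y_*=y(c_*)$. On the planar lattices the two branches of $f$ differ at leading order by a non-zero multiple of $(\kappa-\kappa_*)^3$. For planar $\phi^3$ graphs and thin graphs we use $f$ only for $c<1$. Our statements for them are restricted to this range of the effective coupling defined below, which contains the ordered phase and its boundary.

Let us now perform the sum over labellings. Put $w_e=e^{-2\beta J_e}$. The $k$ unlike edges receive a uniformly random subset of the couplings, so

$$
Z_E(J,h)=e^{\beta\sum_eJ_e}\sum_G\sum_{\{\sigma\}}S_k\,e^{hM},\qquad S_k=\binom Ek^{-1}\sum_{e_1<\dots<e_k}w_{e_1}\cdots w_{e_k}. \tag{4}
$$

The asymptotics of the symmetric means $S_k$ go back to Halász and Székely [9,10], and we give a short derivation of the uniform version that we need. For any $c>0$ and $0<x<1$, let $B$ be a sum of independent Bernoulli variables with means $\pi_e=xw_e/((1-x)c+xw_e)$. Let $B_0$ be binomial with parameters $E$ and $x$. Writing out the two distributions gives the identity

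$$
S_k=c^k\prod_e\Big(1-x+\frac{xw_e}{c}\Big)\,L(k),\qquad L(k)=\frac{{\rm Prob}(B=k)}{{\rm Prob}(B_0=k)} . \tag{5}
$$

With $w=e^{-2\beta J}$, define

$$
\ell(x,\kappa)=\int\log\big(1-x+xwe^{-\kappa}\big)\,dP,\qquad \psi(x)=\inf_\kappa\,[\kappa x+\ell(x,\kappa)] . \tag{6}
$$

For $0<k<E$ take $x=k/E$, and choose $c$ to minimize the prefactor of $L$ in equ.(5). The condition for this is $\sum_e\pi_e=k$. A sum of independent Bernoulli variables with an integer mean has its mode at that mean [11], so both probabilities in $L(k)$ lie between $1/(E+1)$ and $1$. The integrand of $\ell$ is Lipschitz in $J$ with constant $2\beta$. Replacing the empirical distribution by $P$ therefore changes $\ell$ by $o(1)$, uniformly in $x$ and $\kappa$. The cases $k=0,E$ are immediate, and we obtain

$$
E^{-1}\log S_k=\psi(k/E)+o(1)\qquad\text{uniformly in }k. \tag{7}
$$

We now fix an effective coupling $c=c(\beta)$ by

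$$
D(c,y(c))=0,\qquad D(c,x)=\partial_x\ell=\int\frac{w-c}{(1-x)c+xw}\,dP . \tag{8}
$$

The function $D$ is strictly decreasing in $c$ and non-increasing in $x$, while $y(c)$ is non-decreasing. Since $D(c,y_*)$ tends to $1/y_*$ as $c\to0$ and to $-1/(1-y_*)$ as $c\to\infty$, equ.(8) has exactly one root. From now on $c,\kappa,y$ refer to this root.

As $\ell$ is concave in $x$, we have $\psi(x)-\kappa x\le\ell(x,\kappa)\le\ell(y,\kappa)$. Equality holds at $x=y$, because the convex function $\kappa y+\ell(y,\kappa)$ has $\kappa$-derivative $-y(1-y)D=0$. Moreover $|\psi|\le2\beta\int|J|\,dP$, and $\psi$ is smooth on $(0,1)$ by the implicit function theorem, since $\partial_\kappa^2\ell>0$. Hence

$$
0\le I(x)\equiv\ell(y,\kappa)+\kappa x-\psi(x)\le A(x-y)^2\qquad(0\le x\le1), \tag{9}
$$

with $A$ locally bounded in $\beta$. Equs.(4) and (7) become

$$
Z_E(J,h)=e^{\beta\sum_eJ_e+E\ell(y,\kappa)+o(E)}\,Z_E(c)\,\big\langle e^{hM-EI(k/E)}\big\rangle_c . \tag{10}
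$$

Choose $C$ so large that $f(\kappa+s)\le f(\kappa)+ys+Cs^2/2$ for $|s|\le1/C$. The exponential Chebyshev inequality with $s=(x-y)/C$ gives, uniformly in $x$,

$$
{\rm Prob}_c(k=Ex)\le\exp\big(-E(x-y)^2/2C+o(E)\big). \tag{11}
$$

By equs.(9) and (11) the average in equ.(10) is $e^{o(E)}$ at $h=0$. The free energy per edge is therefore

$$
F(\beta)=f(\kappa)+\int\log\Big[(1-y)e^{\beta J}+\frac yc\,e^{-\beta J}\Big]dP(J). \tag{12}
$$

No replicas have been needed. The model is ordered when $c<c_*$, which by monotonicity means $D(c_*,y_*)<0$, that is,

$$
\Phi(\beta)\equiv\int\frac{dP(J)}{y_*+(1-y_*)\,c_*\,e^{2\beta J}}<1 . \tag{13}
$$

The lattice enters the phase boundary $\Phi=1$ only through the two numbers $c_*$ and $y_*$.

To find the order of the transition, note that $F-\beta\int J\,dP$ is a stationary value of $f(\kappa)+\ell(x,\kappa)$. The Hessian determinant $\ell_{xx}(f''+\ell_{\kappa\kappa})-\ell_{x\kappa}^2$ is negative, and $\ell$ is smooth for $\beta>0$, so $F$ is smooth wherever $f$ is. At a simple root of $\Phi=1$, $\kappa(\beta)$ crosses $\kappa_*$ with non-zero slope. On a planar lattice, exchanging the two branches of $f$ changes the stationary value by their difference plus $O((\kappa-\kappa_*)^4)$. Thus $F''$ is continuous, and $F'''$ jumps by $(d\kappa/d\beta)^3$ times the jump in $f'''$. The transition is still of third order.

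The magnetic behaviour also follows from equ.(10). Let $\theta=1/(2AC)$ and $\lambda=\theta/(1+\theta)$. Equs.(9) and (11) give $\langle e^{\theta EI}\rangle_c=e^{o(E)}$, and Hölder's inequality gives

$$
\langle e^{\lambda hM}\rangle_c\le\langle e^{hM-EI}\rangle_c^{\lambda}\,\langle e^{\theta EI}\rangle_c^{1-\lambda}.
$$

Write $\Delta F(h)$ and $\Delta f(h)$ for the changes that the field produces in the disordered free energy and in the pure one at coupling $c$. Using $I\ge0$ for the upper bound, we find

$$
\lambda^{-1}\Delta f(\lambda h)\le\Delta F(h)\le\Delta f(h). \tag{14}
$$

This holds for both upper and lower limits in $E$, and $\lambda$ stays away from zero near any finite $\beta_c$. Letting $h\downarrow0$ shows that the spontaneous magnetization is exactly that of the pure model at $c(\beta)$. The susceptibility and the critical isotherm agree with the pure ones up to constant factors.

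We turn to examples, beginning with planar $\phi^4$ graphs. Either branch of equ.(3) gives $y_*=1/15$ at $c_*=1/4$. The condition for order, and the magnetization per site taken from the pure result of [8], are

$$
\int\frac{dP(J)}{2+7e^{2\beta J}}<\frac1{30},\qquad m=\frac{3\sqrt{1-16c^2}}{3-8c^2}. \tag{15}
$$

The pure exponents $\alpha=-1$, $\beta_m=1/2$, $\gamma=2$ and $\delta=5$ [4,8] carry over to every simple root of $\Phi=1$. There is no Fisher renormalization [12], as one would expect for $\alpha<0$.

Suppose that a fraction $p$ of the bonds have $J=1$ and the rest have $J=-1$. On any of our lattices, with $\tau=e^{-2\beta}$, equ.(13) becomes

$$
p>y_*+\frac{1-2y_*+b\tau}{1-\tau^2},\qquad b=\frac{y_*}{c_*}-(1-y_*)c_* . \tag{16}
$$

The zero-temperature threshold is $1-y_*$. On $\phi^4$ graphs $b=1/30$, so the boundary is monotone and ends at $p=14/15$, compared with $4/5$ in [1].

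If the remaining bonds are null instead, equ.(13) gives

$$
e^{-2\beta_c}=\frac{c_*(p-\rho_*)}{c_*p+(1-c_*)y_*},\qquad \rho_*=(1-y_*)(1-c_*), \tag{17}
$$

and there is no transition for $p\le\rho_*$. On $\phi^4$ graphs $e^{-2\beta_c}=(10p-7)/(10p+2)$, so the transition disappears at $p=7/10$. No distribution orders with a smaller fraction of ferromagnetic bonds, since the integrand of equ.(13) is at least $1/(1-\rho_*)$ for $J\le0$.

We can now explain the persistent transition of [1]. Call the fugacity used there $p_0$. An edge between like spins is then active with probability $p_0e^\beta/(p_0e^\beta+1-p_0)$, and an edge between unlike spins with the same probability at $-\beta$. The critical line is

$$
p_0e^{-\beta}+1-p_0=c_*(p_0e^\beta+1-p_0).
$$

As $p_0\to0$ along it, $p_0e^\beta\to1/c_*-1$, and the two probabilities tend to $1-c_*$ and $0$. The concentration of active bonds therefore tends to $\rho_*$, not to zero. The diverging Boltzmann factor compensates for the vanishing fugacity.

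For triangulations the critical point is $c_*=(7-\sqrt7)/6$, and for $c\ge c_*$ the solution of [5,6] reads

$$
f={\rm const}-\tfrac13\log\big[\sqrt3\,(4-a^2)^{3/2}+9a(2-a^2)\big],\qquad a=1/c-1 . \tag{18}
$$

At the critical value $a=1/\sqrt7$ the logarithmic derivative of the bracket is $\sqrt7/5$, which gives $y_*=(1+\sqrt7)/15$. Planar $\phi^3$ graphs and quadrangulations follow from Kramers–Wannier duality. If tildes denote the dual ensemble and $V$ is the number of vertices,

$$
Z_E(c)=2^{V-1}\Big(\frac{1+c}2\Big)^E\tilde Z_E(\tilde c),\qquad \tilde c=\frac{1-c}{1+c},\qquad y(c)=\frac c{1+c}-\frac{2c\,\tilde y(\tilde c)}{1-c^2}. \tag{19}
$$

The results are collected below. The thresholds of [1] are shown in brackets.

| Lattice | $c_*$ | $y_*$ | Dilution threshold $\rho_*$ | $\pm J$ threshold $1-y_*$ |
|---|---|---|---|---|
| $\phi^4$ | $1/4$ | $1/15$ | $7/10$ (0) | $14/15$ (0.8) |
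| $\phi^3$ | $(2\sqrt7-1)/27$ | $(11\sqrt7-21)/140$ | $(37-5\sqrt7)/30\simeq0.792$ (0) | $0.942$ (0.86) |
| Triangulations | $(7-\sqrt7)/6$ | $(1+\sqrt7)/15$ | $(5\sqrt7-7)/30\simeq0.208$ (0) | $0.757$ (0.58) |
| Quadrangulations | $3/5$ | $1/4$ | $3/10$ (0) | $3/4$ (5/8) |

The coefficient $b$ is positive on $\phi^3$ graphs. It is negative on triangulations, where $b=(65\sqrt7-217)/210$, and on quadrangulations, where $b=-1/30$. For negative $b$ the right hand side of equ.(16) has an interior minimum,

$$
p_{\min}=\tfrac12+\tfrac12\sqrt{(1-2y_*)^2-b^2}.
$$

For $p_{\min}<p<1-y_*$ the model orders on cooling and then disorders again, through two third order transitions. On triangulations $p_{\min}\simeq0.734$, and on quadrangulations $p_{\min}=\frac12+\frac{\sqrt{14}}{15}\simeq0.7494$. Quadrangulations are bipartite, so they also have an antiferromagnetic phase, obtained by $p\to1-p$. They have no transition at all for $|p-\frac12|<\sqrt{14}/15$.

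With more couplings the ordered phase can be entered and left any prescribed number of times. Let $P$ have atoms at $0$ and at values $K_i$ with $|K_1|\gg|K_2|\gg\cdots$. For $1/|K_i|\ll\beta\ll1/|K_{i+1}|$, the function $\Phi$ is close to

$$
\frac{p_-}{y_*}+\frac{1-p_+-p_-}{1-\rho_*},
$$

where $p_\pm$ are the total weights of the positive and negative values among $K_1,\dots,K_i$. Give $K_1>0$ a weight just above $\rho_*$. Since $y_*<1-\rho_*$, small weights on further values of alternating sign then carry $\Phi$ back and forth across $1$.

The free energy does not tell us whether the disorder changes the critical geometry, so we now look at the subexponential factors. Suppose that $\Phi(\beta)=1$ and that $P$ is not a single atom. Use equ.(5) with $x=y_*$ and $c=c_*$, so that $\int\pi\,dP=y_*$. Assume that $\xi=E^{-1/2}\sum_e(\pi_e-y_*)$ stays bounded. This holds when finitely many kinds of bond appear in their nominal numbers up to $O(1)$. For independent samples it holds in probability, and so do our conclusions. We have exactly

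$$
Z_E(J)=Z_E(c_*)\,\langle L(k)\rangle_{c_*}\prod_e\Big[(1-y_*)e^{\beta J_e}+\frac{y_*}{c_*}e^{-\beta J_e}\Big]. \tag{20}
$$

Put $k=Ey_*+z\sqrt E$, $v_0=y_*(1-y_*)$ and $v=\int\pi(1-\pi)\,dP$, which is smaller than $v_0$. For bounded $z$, the local limit theorem for Bernoulli sums [13] gives

$$
L(k)=(1+o(1))\sqrt{v_0/v}\;\exp\big(z^2/2v_0-(z-\xi)^2/2v\big).
$$

So $L$ is bounded above and below on any bounded range of $z$. By Newton's inequalities $S_k$, and hence $L(k)$, is log-concave in $k$. As the exponent above decreases at large $|z|$, it follows that $L$ is bounded above for all $k$. To bound $\langle L\rangle_{c_*}$ from below we must show that $z$ is of order one in the pure critical model. We shall prove that

$$
\langle e^{\pm z}\rangle_{c_*}\le{\rm const}. \tag{21}
$$

For $\phi^4$ graphs the planar free energy of [4,7] is, up to a constant, $\int_0^1(1-s)\log[u(st)/st]\,ds$. Here $t$ is the vertex fugacity and $u(t)$ inverts $t=T(u,c)$, with $T$ as below. Rooting and Lagrange inversion give, for $n=E/2$ vertices,

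$$
Z_E(c)=\frac4{(n+1)(n+2)}\oint\frac{du}{2\pi i\,u}\,T^{-n},\qquad 
T=\frac{u(1+u)^{-2}-c^2u+c^2u^3/3}{3(1-c^2)^2}. \tag{22}
$$

Note that $\partial_uT$ is proportional to $(1-u)\,[1-c^2(1+u)^4]$.

For triangulations with one boundary edge, the derivative of the generating function with respect to the vertex fugacity is likewise a multiple of the inverse of a rational function $T$ [5,6]. With $\nu=1/c$ it is specified by $T(0,c)=0$ and

$$
\partial_uT=\frac{[\nu-3(\nu+1)u(1-u)]\,[2-6(\nu+1)u+3(\nu+1)(\nu+3)u^2-4(\nu+1)^2u^3]}{8(1-2u)^3}. \tag{23}
$$

Doubling the root edge and inserting a loop between the two copies injects spherical triangulations into this class, changing $k$ by at most one. For $n+1$ vertices and $c$ near $c_*$, Lagrange inversion therefore gives $Z_E(c)\le{\rm const}\;n^{-2}\,|\oint T^{-n}du|$.

In both cases the two factors in $\partial_uT$ vanish together at $c=c_*$ and $u=u_*$, where $u_*=1$ and $(5-\sqrt7)/9$ respectively. Consequently $\partial_uT=\partial_u\partial_cT=0$ at that point. We also use the following results of [8] and [6] at $c=c_*$. The algebraic function $u(t)$ has $t_*=T(u_*,c_*)$ as its only singularity on its circle of convergence, with $u_*-u\sim{\rm const}\,(t_*-t)^{1/3}$. Furthermore $Z_E(c_*)\sim{\rm const}\;n^{-7/3}t_*^{-n}$.

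In the $t$ plane take two short segments leaving $t_*$ at angles $\pm\pi/4$, and close them around the origin by a circular arc of radius slightly larger than $t_*$. Let $\Gamma$ be the image of this contour under $u(t)$. On and inside $\Gamma$, the function $T(u,c_*)$ is analytic and vanishes only at $u=0$. The pole of $T$ does not move with $c$, so by Rouché's theorem the same is true for $c$ near $c_*$, and we may integrate along $\Gamma$.

With $r=|u-u_*|$, we have $|T(u,c_*)|/t_*\ge1+\eta r^3$ on $\Gamma$ for some $\eta>0$. For $c-c_*=O(n^{-1/2})$, the vanishing of the mixed derivative then gives

$$
\Big|\frac{T(u,c)}{T(u_*,c)}\Big|\ge1+\eta r^3-O\big(n^{-1/2}r^2+n^{-1}r\big)\ge1+\tfrac12\eta r^3-O(n^{-1}). \tag{24}
$$

The contour integrals are therefore $O(n^{-1/3}T(u_*,c)^{-n})$, so that

$$
Z_E(c)/Z_E(c_*)\le{\rm const}\,\big(t_*/T(u_*,c)\big)^n .
$$

Setting $c=c_*e^{\pm1/\sqrt E}$ and expanding the smooth function $\log T(u_*,c)$ gives $\langle e^{\pm k/\sqrt E}\rangle_{c_*}\le\exp(\pm y'\sqrt E+O(1))$ for some constant $y'$. Equ.(11) forces $y'=y_*$, which proves equ.(21). The same bound on the ratio of partition functions, and the power $-7/3$, pass to $\phi^3$ graphs and quadrangulations through equ.(19).

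It follows that on all four planar lattices $\langle L\rangle_{c_*}$ lies between two positive constants. On $\phi^4$ graphs, for instance, equ.(20) becomes

$$
Z_E(J)\asymp E^{-7/3}\Big(\frac{405}{32}\Big)^{E/2}\prod_e\frac{14e^{\beta J_e}+4e^{-\beta J_e}}{15}, \tag{25}
$$

where $\asymp$ means that the ratio of the two sides is bounded above and away from zero. The power of $E$ for rooted graphs is $\gamma_{\rm str}-2$, so $\gamma_{\rm str}=-1/3$ everywhere on the critical surface.

In addition, the joint distribution of graph and spins has density $L(k)/\langle L\rangle_{c_*}$ with respect to the pure critical one. This density is bounded above, and it is bounded below outside sets of arbitrarily small probability. A property of the graph and spins thus has probability tending to one in the disordered critical model if and only if it does in the pure critical model.

We come lastly to thin graphs, of any degree $d\ge3$, for which we divide the partition function by the number of graphs. The pure model has a mean field transition at $c_*=(d-2)/d$, and $f={\rm const}+\log(1+c)$ in its high temperature phase [14]. Hence $y_*=c_*/(1+c_*)$, and equ.(13) reduces to

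$$
(d-1)\int\tanh(\beta J)\,dP(J)>1 . \tag{26}
$$

This is the familiar criterion for the ferromagnetic instability of a Bethe lattice with quenched bonds. The $\pm J$ threshold is $d/(2d-2)$, which reproduces the values $3/4$ and $2/3$ found in [1] for $d=3,4$. The dilution threshold is $1/(d-1)$ rather than zero. By equ.(14), the magnetic exponents keep their mean field values at simple roots of $\Phi=1$.

In summary, we have obtained the exact free energy and phase boundary of the dynamical lattice Ising model for any prescribed or quenched bond distribution with a finite mean. Measured by the true concentration, dilution destroys the transition at a non-zero threshold on every lattice considered. The planar $\pm J$ thresholds are higher than the fugacities of [1] suggest, and two of the planar lattices are re-entrant. The disorder moves the critical point but leaves the critical geometry unchanged. We have not evaluated $y_*$ for $\phi^3$ graphs without tadpoles and self-energies, which is the one number needed to apply equ.(13) to that ensemble.

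The connectivity has been annealed throughout. This is what makes equ.(4) symmetric in the couplings, and it lets the lattice rearrange itself to relieve frustration. If the graph and the positions of the bonds are frozen as well, our argument does not apply, and we make no claim about that problem or about a spin glass phase.
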